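\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\Op}{\operatorname{Op}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[The critical size of the potential]{The Critical Size of the Potential in the Paley-Wiener Theorem for Schr\"odinger Evolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kenig, Ponce and Vega proved that a Schr\"odinger evolution which decays exponentially at one time and is supported in a half-space at another is zero, provided that the potential vanishes at infinity. We show that it suffices that the $L^1_tL^\infty_x$ size of the potential at infinity be less than $\pi/2$, after subtracting any bounded, real, uniformly continuous potential. Exponential decay is weakened to the divergence of a logarithmic integral. The constant $\pi/2$ is the exact threshold for systems in every dimension. For scalar equations it is the best constant independent of the dimension.
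\end{abstract}
\maketitle

\section{Introduction}

We consider Schr\"odinger equations
\begin{equation}\label{eq}
\partial_tu=i(\Delta u+V(x,t)u),\qquad (x,t)\in\R^n\times[0,1],
\end{equation}
and ask how large $V$ can be at infinity before unique continuation from two times is lost. Here $u$ takes values in $\C^d$, and $V\in L^1L^\infty=L^1([0,1]:L^\infty(\R^n))$ takes values in the complex $d\times d$ matrices, with the operator norm. The scalar equation is the case $d=1$. A solution is a function $u\in C([0,1]:L^2)$ satisfying Duhamel's formula.

For $V=0$ one has
$$
|e^{it\Delta}u_0(x)|=(2t)^{-n/2}\big|\big(e^{i|\cdot|^2/4t}u_0\big)^{\wedge}(x/2t)\big|,
$$
so uniqueness from two times is an uncertainty principle. The one relevant here is due to Paley and Wiener \cite{PW}, see also \cite{In}, \cite{Le}: a non-negative $f\in L^2(\R)$ is the modulus of a non-zero function with spectrum in a half-line if and only if
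\begin{equation}\label{pw}
\int_\R\frac{\log f(x)}{1+x^2}\,dx>-\infty .
\end{equation}

Solutions vanishing on a half-line at two times were studied by Zhang \cite{Zh} for the cubic equation. Higher dimensions and general potentials were treated by Kenig, Ponce and Vega \cite{KPV03} and by Ionescu and Kenig \cite{IK}. Dynamical forms of the principles of Hardy and Morgan were obtained in \cite{EKPV10}, \cite{EKPV11}. Our starting point is the following scalar result.

\begin{theorem*}[Kenig, Ponce and Vega \cite{KPV14}]
Let $u$ solve \eqref{eq}, with $V$ bounded and
\begin{equation}\label{old}
\lim_{\rho\to\infty}\|V\|_{L^1([0,1]:L^\infty(|x|>\rho))}=0 .
\end{equation}
If $e^{a_1|x_1|}u(\cdot,0)\in L^2$ for some $a_1>0$, and $u(\cdot,1)$ is supported in a half-space $\{x_1\le a_2\}$, then $u\equiv0$.
\end{theorem*}

Its proof allows an unspecified small constant in place of $0$ in \eqref{old}. Song, Wang, Zheng and Zhou \cite{SWZZ} recently extended the theorem to a class of magnetic Laplacians, keeping \eqref{old} and the exponential decay.

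We shall use the notation
$$
T(r,t)=\|u(\cdot,t)\|_{L^2(x_1>r)},\qquad
\kappa(V)=\lim_{\rho\to\infty}\|V\|_{L^1([0,1]:L^\infty(x_1>\rho))},
$$
and $\Im V=(V-V^*)/2i$. Let $\mathcal U$ be the class of $V_0\in L^1L^\infty$ such that
$$
\lim_{h\to0}\|V_0(x_1+h,x_2,\dots,x_n,t)-V_0(x,t)\|_{L^1L^\infty}=0 .
$$
Our main result is the following.

\begin{theorem}\label{T1}
Let $n,d\ge1$, and let $u$ solve \eqref{eq} with $V\in L^1L^\infty$. Assume that
\begin{gather}
\int_1^\infty\frac{\log T(r,0)}{r^2}\,dr=-\infty,\label{log}\\
\operatorname{supp}u(\cdot,1)\subset\{x_1\le a\}\quad\text{for some }a\in\R.\label{supp}
\end{gather}
If $\kappa(V)<\pi/2$, or more generally if
\begin{equation}\label{H}
\kappa(V-V_0)\,\exp\big(2\|\Im V_0\|_{L^1L^\infty}\big)<\frac\pi2\quad\text{for some }V_0\in\mathcal U,
\end{equation}
then $u\equiv0$.
\end{theorem}

The constant cannot be improved.

\begin{theorem}\label{T2}
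Let $\varepsilon>0$. In each of the following cases there are a bounded $V$ of the stated size and a non-zero solution of \eqref{eq} supported in $\{x_1\le0\}$ at both $t=0$ and $t=1$:
\begin{enumerate}
\item[(i)] $d\ge2$, $n\ge1$, and $\kappa(V)=\pi/2$;
\item[(ii)] $d=1$, $n\ge n(\varepsilon)$, and $\|V\|_{L^1L^\infty}<\pi/2+\varepsilon$;
\item[(iii)] $d=1$, $n\ge1$, and $\|V\|_{L^1L^\infty}<(\pi/2)^{3/2}+\varepsilon$.
\end{enumerate}
\end{theorem}

\underline{Remarks:} (a) Let $\kappa_{n,d}$ be the infimum of $\kappa(V)$ over the potentials which admit a non-zero solution with \eqref{log} and \eqref{supp}. The two theorems give
$$
\kappa_{n,d}=\frac\pi2\quad(d\ge2),\qquad
\frac\pi2\le\kappa_{n,1}\le\Big(\frac\pi2\Big)^{3/2}<2,\qquad
\lim_{n\to\infty}\kappa_{n,1}=\frac\pi2 .
$$
We do not determine $\kappa_{n,1}$ for a fixed $n$. The potentials in Theorem \ref{T2} are complex.

(b) Every bounded complex potential which is uniformly continuous in $x_1$ satisfies \eqref{H}, with $V_0=V$. For these, neither decay nor smallness is needed.

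(c) Condition \eqref{log} holds, for example, if $T(r,0)=O(e^{-r/\log r})$. It is optimal already for $V=0$. Indeed, if $\theta\ge0$ is non-decreasing and $\int_1^\infty\theta(r)r^{-2}dr<\infty$, then \eqref{pw} with $f=e^{-\theta(|x|)}\langle x\rangle^{-1}$ gives a non-zero free solution with \eqref{supp} and $T(r,0)=O(e^{-\theta(r)})$.

(d) By scaling and time reversal, Theorem \ref{T1} holds on any time interval, with the two times in either order.
\medskip

Since $\kappa$ is additive over time intervals, we obtain a statement for potentials of any size.

\begin{corollary}
A non-zero solution of \eqref{eq} with $V\in L^1L^\infty$ has support bounded above in $x_1$ at no more than $1+2\kappa(V)/\pi$ times.
\end{corollary}

Taking $V=(F(u_1)-F(u_2))/(u_1-u_2)$, with $V=0$ where $u_1=u_2$, we obtain a result for non-linear waves which need not decay.

\begin{corollary}
Let $F:\C\to\C$ be locally Lipschitz, and let $u_1,u_2$ be bounded distributional solutions of $\partial_tu=i(\Delta u+F(u))$ with $u_1-u_2\in C([0,1]:L^2)$. Suppose that for large $x_1$ both take values in a set on which $F$ has Lipschitz constant less than $\pi/2$. If $u_1-u_2$ satisfies \eqref{log} and \eqref{supp}, then $u_1\equiv u_2$.
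\end{corollary}

The number $\pi/2$ is an angle. A wave which leaves a half-space and comes back must turn from positive to negative frequencies, and these are orthogonal. The splitting by the sign of the frequency comes from \cite{KPV03}, and our bound on the speed of rotation is a form of the Mandelstam--Tamm inequality \cite{MT}. The scalar examples use the extremal functions of the Helson--Szeg\H{o} theory \cite{HS} and resonant geometric optics as in \cite{CDS}. The waves are arranged in a cascade of increasing frequencies, in the spirit of Meshkov \cite{Me}.

Section 2 contains the weighted estimates, and Section 3 the proof of Theorem \ref{T1}. Theorem \ref{T2} is proved in Section 4.

\section{Preliminary Estimates}

We write $L=\partial_t-i\Delta$ and $D=-i\partial_{x_1}$, and $\|\cdot\|$ denotes the $L^2$ norm or the operator norm. All the weights below are bounded. So it suffices to prove weighted inequalities for $u\in C^1([0,1]:\mathcal S)$, allowing a source term in $L^1L^2$. The general case follows by approximating $u(0)$ in $L^2$ and $Lu$ in $L^1L^2$.

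Let $S^m$ be the class of $p(y,\xi)$ on $\R^2$ with $|\partial_y^j\partial_\xi^lp|\le C_{jl}\langle\xi\rangle^{m-l}$, and put $\Op(p)=p(hx_1,D)$ for $0<h\le1$. We use the following standard facts, which hold uniformly in $h$, see \cite[Chapter 9]{Zw}. Symbols in $S^0$ give bounded operators on $L^2$. For $p\in S^m$ and $q\in S^{m'}$,
$$
\Op(p)\Op(q)-\Op(pq-ih\,\partial_\xi p\,\partial_yq)\in h^2\Op(S^{m+m'-2}).
$$
If $0\le p\in S^1$, then $\Re\langle\Op(p)f,f\rangle\ge-Ch\|f\|^2$ (the sharp G{\aa}rding inequality).

By a \emph{profile} we mean a smooth non-decreasing $\Phi:\R\to\R$ with $\Phi'$ compactly supported.

\begin{lemma}\label{L1}
Let $\Phi$ be a profile, $\mu>0$, $\phi=\mu h^{-1}\Phi(hx_1)$ and $\mathcal B=ie^{\phi}\Delta e^{-\phi}$. If $\omega(\xi)\in S^0$ is real, then
$$
2\Re\langle\mathcal Bf,\omega(D)f\rangle
=\Re\big\langle\Op(4\mu\Phi'\xi\omega+2\mu^2h\Phi'\Phi''\omega')f,f\big\rangle+O(\mu h+\mu^2h^2)\|f\|^2,
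$$
with a constant depending only on $\Phi$ and $\omega$.
\end{lemma}

\begin{proof}
With $b=\mu\Phi'(hx_1)$ we have $\mathcal B=i\Delta+(bD+Db)+ib^2$. The first term contributes nothing. For the others, the composition formula gives
\begin{align*}
\omega(D)(bD+Db)&=\Op(2\mu\Phi'\xi\omega)+O(\mu h),\\
i[\omega(D),b^2]&=\Op(2\mu^2h\Phi'\Phi''\omega')+O(\mu^2h^2).\qedhere
\end{align*}
\end{proof}

The next lemma is the only place where \eqref{H} is used.

\begin{lemma}\label{L2}
Assume \eqref{H}. There are $\mu,C,r_0>0$ such that every solution of \eqref{eq} satisfies, for $r\ge r_0$ and $0\le t\le1$,
$$
T(2r,t)\le C\Big(T(r,0)+T(r,1)+e^{-\mu r}\sup_{[0,1]}\|u\|\Big).
$$
\end{lemma}

\begin{proof}
Let $V_1=1_{\{x_1>\rho\}}(V-V_0)$, $m_1(t)=\|V_1(t)\|_\infty$ and $m_0(t)=\|\Im V_0(t)\|_\infty$. By \eqref{H} we can fix $\rho>1$, $\eta\in(0,\pi/4)$ and $\epsilon_0>0$ so that
\begin{equation}\label{gap}
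e^{2\|m_0\|_1}\Big(\eta+\|m_1\|_1+\frac{\epsilon_0}{\sin2\eta}\Big)<\frac\pi2-\eta .
\end{equation}
Take smooth real $\chi_\pm$ with $\chi_+^2+\chi_-^2=1$ and $\chi_\pm(\xi)=0$ for $\pm\xi\le-1$. Set $P_\pm=\chi_\pm(D/N)$. Estimating the kernel gives $\|[P_\pm,W]\|\le CN^{-1}\|\partial_{x_1}W\|_\infty$ for a multiplication operator $W$. Since $V_0$ is the limit in $L^1L^\infty$ of its mollifications in $x_1$, we can fix $N$ so that
$$
2\sum_\pm\int_0^1\|[P_\pm,V_0(t)]\|\,dt\le\epsilon_0/4 .
$$
Let $\Phi$ be a profile equal to $0$ for $y\le1$ and to $1$ for $y\ge2$, and let $h=1/r$ with $r\ge\rho$. Since $\pm\xi\chi_\pm^2(\xi/N)\ge-N$, Lemma \ref{L1} and the sharp G{\aa}rding inequality give
$$
\pm2\Re\langle\mathcal Bf,P_\pm^2f\rangle\ge-C_N\mu\|f\|^2\qquad(0<\mu\le1).
$$
Fix $\mu$ with $C_N\mu\le\epsilon_0/4$.

For smooth $u$ put $f=e^\phi u$ and $g=e^\phi(L-iV_0-iV_1)u$. We claim that
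\begin{equation}\label{apriori}
\sup_{[0,1]}\|f\|\le C\big(\|f(0)\|+\|f(1)\|+\|g\|_{L^1L^2}\big),
\end{equation}
with $C$ independent of $r$. This implies the lemma, because for a solution of \eqref{eq} the function $g$ is supported in $\{x_1\le\rho\}$, where $\phi=0$.

Let $B>\|f(0)\|+\|f(1)\|+4\|g\|_{L^1L^2}/\epsilon_0$, and suppose that $\|f(t_0)\|>B$. Choose $J=[t_-,t_+]\ni t_0$ with $\|f\|\ge B$ on $J$ and $\|f(t_\pm)\|=B$. Let $E_\pm=\|P_\pm f\|^2$ and $E=E_++E_-=\|f\|^2$. Commuting $V_0$ with $P_\pm$, we find on $J$
\begin{equation}\label{Epm}
E_\pm'=R_\pm+2\Re\langle iV_1f,P_\pm^2f\rangle,\qquad \pm R_\pm\ge-2m_0E_\pm-\epsilon E,
\end{equation}
where
$$
\epsilon(t)=C_N\mu+2\sum_\pm\|[P_\pm,V_0(t)]\|+\frac{2\|g(t)\|}B,\qquad\int_0^1\epsilon\,dt\le\epsilon_0 .
$$
Write $q=E_-/E=\sin^2\theta$ with $0\le\theta\le\pi/2$. We have $q'=((1-q)E_-'-qE_+')/E$ and $(1-q)P_-^2-qP_+^2=P_-^2-q$. Moreover,
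$$
\|(P_-^2-q)f\|^2\le E_--2qE_-+q^2E=q(1-q)E .
$$
Hence $q'\le2m_1\sqrt{q(1-q)}+4m_0q(1-q)+\epsilon$, and therefore
$$
\theta'\le m_1+2m_0\theta+\frac{\epsilon}{\sin2\eta}\qquad\text{while}\quad\eta\le\theta\le\frac\pi2-\eta .
$$
By Gronwall's inequality and \eqref{gap}, $\theta$ cannot rise from $\eta$ to $\pi/2-\eta$ within $J$. So either $\theta>\eta$ on $[t_-,t_0]$, or $\theta<\pi/2-\eta$ on $[t_0,t_+]$.

In the first case $E\le E_-/\sin^2\eta$ on $[t_-,t_0]$, and \eqref{Epm} gives
$$
E_-'\le(2m_0+2m_1+\epsilon)E_-/\sin^2\eta .
$$
Thus $E(t_0)\le CB^2$. In the second case we argue with $E_+$, backwards from $t_+$. This proves \eqref{apriori}.
\end{proof}

Under \eqref{log} the solution may have no exponential moment, so we need a Carleman estimate with bounded weights. We use an accelerated frame, a device also employed in \cite{IK}.

\begin{lemma}\label{L3}
Let $\Phi$ be a profile and $k\in\R$. Let $Y$ be a compact interval or $\R$, with $\inf_Y(4\Phi'\Phi''-k)>0$. There are $\gamma_0,C>0$ with the following property. Let $\lambda\ge1$ and $0<\gamma\le\gamma_0$, and let $u$ be a solution on $[0,\gamma]$ with $\|V\|_{L^1L^\infty}\le1/8$. Put
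$$
y=\frac{x_1}\lambda+\frac k2\,t(\gamma-t),\qquad f=e^{\lambda^2\Phi(y)}u .
$$
Then
$$
\sup_{[0,\gamma]}\|f\|^2\le2\|f(0)\|^2+2\|f(\gamma)\|^2+C\lambda\sup_{[0,\gamma]}\int_{y\notin Y}|f|^2dx .
$$
\end{lemma}

\begin{proof}
Let $X(t)=\lambda kt(t-\gamma)/2$. Replace $u$ by
$$
\exp\Big(-\frac i2X'(t)x_1-\frac i4\int_0^t(X')^2\Big)\,u(x_1+X(t),x_2,\dots,x_n,t).
$$
In the new coordinates $y=x_1/\lambda$, and
$$
\partial_tf=\mathcal Bf-\tfrac i2\lambda kx_1f+i\widetilde Vf .
$$
Here $\widetilde V$ is the translated potential, and $\mathcal B$ is as in Lemma \ref{L1} with $\mu=\lambda$ and $h=1/\lambda$. Since $i[\omega(D),x_1]=\omega'(D)$, for $0\le\omega\le1$ we get
$$
\Big|\frac d{dt}\langle\omega(D)f,f\rangle-\lambda\Re\langle\Op(p_\omega)f,f\rangle\Big|\le(C+2\|V(t)\|_\infty)\|f\|^2,
$$
where $p_\omega=4\Phi'\xi\omega+(2\Phi'\Phi''-k/2)\omega'$.

Take $\omega(\xi)=\pi^{-1/2}\int_{\xi/\nu}^\infty e^{-s^2}ds$. Then $\omega'<0$ and $2\xi\omega\le-\nu^2\omega'$, so
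$$
p_\omega\le(2\Phi'\Phi''-k/2-2\nu^2\Phi')\,\omega' .
$$
Fix $\nu>0$ so small that the bracket is positive near $Y$. Then $p_\omega\le C\chi(y)$ for some $\chi(y)\in S^0$ with $0\le\chi\le1$ and $\chi=0$ on $Y$. Since $1-\omega(\xi)=\omega(-\xi)$, we also have $p_{1-\omega}(y,\xi)=-p_\omega(y,-\xi)\ge-C\chi(y)$.

By the sharp G{\aa}rding inequality, both $\frac d{dt}\langle\omega(D)f,f\rangle$ and $-\frac d{dt}\langle(1-\omega(D))f,f\rangle$ are at most
$$
C\lambda\int_{y\notin Y}|f|^2dx+(C+2\|V(t)\|_\infty)\|f\|^2 .
$$
Integrate the first over $[0,t]$ and the second over $[t,\gamma]$, and add. If $C\gamma\le1/4$, the last term contributes at most $\frac12\sup\|f\|^2$, which is absorbed.
\end{proof}

\begin{lemma}\label{L4}
There are constants $c\in(0,1)$ and $\Lambda_*$ with the following property. Let $u$ be a solution on $[t_0,t_1]$ with $\|V\|_{L^1L^\infty}\le1/8$ and $\sup\|u\|\le1$. Suppose that $T(s_0,t_0)$ and $T(s_1,t_1)$ are at most $e^{-\Lambda}$, with $\Lambda\ge\Lambda_*$. Then, for $0<\vartheta<1$,
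$$
T\Big((1-\vartheta)s_0+\vartheta s_1-c\sqrt{\Lambda\vartheta(1-\vartheta)(t_1-t_0)},\ (1-\vartheta)t_0+\vartheta t_1\Big)\le e^{-c\Lambda}.
$$
\end{lemma}

\begin{proof}
By translations, a Galilean transformation and scaling, we may assume that $s_0=s_1=0$ and $[t_0,t_1]=[0,1]$. As in \cite[Lemma 2]{KPV14}, we use the Appell transformation
$$
\Big(\frac{\sqrt{\alpha\beta}}{\ell}\Big)^{n/2}u\Big(\frac{\sqrt{\alpha\beta}\,x}{\ell},\frac{\beta t}{\ell}\Big)e^{\frac{(\alpha-\beta)|x|^2}{4i\ell}},\qquad\ell=\alpha(1-t)+\beta t .
$$
It maps solutions to solutions, preserving $L^2$ norms and $\|V\|_{L^1L^\infty}$. With $\alpha=1-\vartheta$ and $\beta=\vartheta$ it reduces the lemma to $\vartheta=1/2$. Finally we rescale to $[0,\gamma]$, with $\gamma$ fixed as follows.

Let $\Phi_1$ be a profile equal to $0$ for $y\le0$ and to $1$ for $y\ge1$. Take $Y_1=\R$ and $k_1<\min4\Phi_1'\Phi_1''$. Let $\Phi_2\le1$ be a profile with $\Phi_2(0)=0$ and $\Phi_2',\Phi_2''>0$ on $Y_2=[0,3]$. Take $0<k_2<\min_{Y_2}4\Phi_2'\Phi_2''$. Fix $\gamma$ so that Lemma \ref{L3} applies to both choices and $|k_j|\gamma^2\le8$. In both cases $|y-x_1/\lambda|\le1$. With $\lambda^2=\Lambda$ we also have $\|f(0)\|^2,\|f(\gamma)\|^2\le2$.

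The first choice gives $T(2\lambda,t)^2\le8e^{-2\lambda^2}$ on $[0,\gamma]$. For the second choice it follows that $\int_{y\notin Y_2}|f|^2\le1+8$, and so $\sup\|f\|^2\le C\lambda$. With $y_0=k_2\gamma^2/16$, this yields
$$
T(-y_0\lambda,\gamma/2)\le C\lambda^{1/2}e^{-\lambda^2\Phi_2(y_0)} .
$$
Since $\Phi_2(y_0)>0$, the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{T1}}

We may assume that $\sup\|u\|\le1$. The argument has three steps.
\medskip

\underline{Step 1}: Reduction to a small potential.

If $\theta$ is non-decreasing with values in $[0,\infty]$, and $\mu>0$, then
\begin{equation}\label{min}
\int_1^\infty\frac{\theta(r)}{r^2}\,dr=\infty\quad\Longrightarrow\quad\int_1^\infty\frac{\min(\theta(r),\mu r)}{r^2}\,dr=\infty .
\end{equation}
This is clear if $\theta(r)\le\mu r$ for all large $r$. Otherwise there are arbitrarily large $R$ with $\theta(R)>\mu R$, and each interval $[R,2R]$ contributes at least $\mu/2$.

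By Lemma \ref{L2} and \eqref{supp}, $-\log T(2r,t)\ge\min(-\log T(r,0),\mu r)-C$ for large $r$. So \eqref{log} holds at every time. Restrict $u$ to an interval $[t_0,1]$ on which $\|V\|_{L^1L^\infty}\le1/8$. After a translation, a scaling, and time reversal with complex conjugation, we have a solution on $[0,1]$ with
$$
\|V\|_{L^1L^\infty}\le\frac18,\qquad T(0,0)=0,\qquad\int_1^\infty\frac{\log T(r,1)}{r^2}\,dr=-\infty .
$$
By uniqueness for the initial value problem, it suffices to show that $u(\cdot,0)=0$.
\medskip

\underline{Step 2}: Choice of scales.

Let $c$ be as in Lemma \ref{L4} and $\Lambda_j=c^{-j}$. The function $\theta(r)=\min(r,-\log T(r,1))$ is continuous, non-decreasing and unbounded, with $\theta(0)=0$. Choose $R_j$ with $\theta(R_j)=\Lambda_j$. Then $R_j\ge\Lambda_j$ and $T(R_j,1)\le e^{-\Lambda_j}$. Put $\delta_j=(c/16)^2\Lambda_j/R_j^2$. Since
$$
\int_{R_j}^{R_{j+1}}\frac{\theta(r)}{r^2}\,dr\le\frac{\Lambda_{j+1}}{R_j},
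$$
it follows from \eqref{min} that
\begin{equation}\label{sums}
\sum_j\frac{\Lambda_j}{R_j}=\infty,\qquad\text{whereas}\qquad\sum_j\delta_j<\infty .
\end{equation}

\underline{Step 3}: Iteration.

Fix $B>0$. Take $j_0$ so large that $\Lambda_{j_0}\ge\max(B,\Lambda_*)$ and $\sum_{j>j_0}\delta_j\le1/4$. Suppose that
$$
T(s,t)\le e^{-\Lambda_j},\qquad j>j_0,\quad-B\le s\le0,\quad0\le t\le1/4 .
$$
Apply Lemma \ref{L4} on $[t,1]$, with $s_0=s$, $s_1=R_j$ and $\vartheta=\delta_j/(1-t)\le2\delta_j$. We obtain $T(s',t+\delta_j)\le e^{-\Lambda_{j-1}}$, where
$$
s'=s+4\delta_jR_j-\frac c2\sqrt{\Lambda_j\delta_j}=s-\frac{c^2}{64}\,\frac{\Lambda_j}{R_j}.
$$
Start from $(s,t)=(0,0)$ and $j=J$, and repeat with $j=J-1,J-2,\dots$. If $J$ is large, \eqref{sums} shows that $s$ falls below $-B$ before $j$ reaches $j_0$. Hence $T(-B,t)\le e^{-\Lambda_{j_0}}$ for some $t\le\sum_{j>j_0}\delta_j$.

Letting $j_0\to\infty$ and using the continuity of $u$ in $L^2$, we get $T(-B,0)=0$. As $B$ is arbitrary, the proof is complete.\qed

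\section{Proof of Theorem \ref{T2}}

An example remains one if we add zero components, or multiply it by a free solution in additional variables. So it suffices to treat one value of $n$ and $d$ in each case.

\subsection{Systems}
Let $n=1$ and $d=2$. Let $g(y)=y^{-1/2}/\log(1/y)$ on $(0,e^{-2})$, and $g=0$ elsewhere. Then $g\in L^2$, and $g$ is strictly decreasing on $(0,e^{-2})$. Hence $G(\xi)=\int e^{i\xi y}g(y)dy$ has $\Im G(\xi)>0$ for $\xi>0$, and so $G$ has no real zeros.

Substitute $z=\xi y$. Dominated convergence for bounded $z$, and the second mean value theorem for large $z$, give
$$
\lim_{\xi\to+\infty}\xi^{1/2}(\log\xi)\,G(\xi)=\int_0^\infty e^{iz}z^{-1/2}dz\ne0 .
$$

Let $p$ be the free solution with $p(x,0)=g(-x/\eta)$. For $1/3\le t\le2/3$ the function $(e^{i\eta^2y^2/4t}-1)g(y)$ has total variation $O(\eta^2)$. Therefore
$$
|p(x,t)|=\eta(4\pi t)^{-1/2}\,\big|G(\xi)+O(\eta^2\langle\xi\rangle^{-1})\big|,\qquad\xi=\eta x/2t .
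$$
Fix $\eta>0$ small. Then $p$ is continuous and has no zeros for these $t$. Uniformly in these $t$,
$$
|x|^{1/2}\log|x|\;|p(x,t)|\to c_0>0\qquad(|x|\to\infty),
$$
and the limit $c_0$ does not depend on $t$.

Let $q(x,t)=\overline{p(x,1-t)}$, which is also a free solution. Let $\theta(t)$ be smooth and non-decreasing, equal to $0$ for $t\le1/3$ and to $\pi/2$ for $t\ge2/3$. Then \eqref{eq} holds with
$$
u=\begin{pmatrix}p\cos\theta\\ q\sin\theta\end{pmatrix},\qquad
iV=\theta'\begin{pmatrix}0&-p/q\\ q/p&0\end{pmatrix}.
$$
The potential is bounded and $\kappa(V)=\int\theta'=\pi/2$. This proves (i).

\subsection{A finite-dimensional model}
Let $n$ be odd and $\one=(1,\dots,1)$. Tori $\T^n=(\R/2\pi\Z)^n$ carry normalized measure. Let $\mathcal H\subset L^2(\T^n)$ be spanned by the functions $e^{i\sigma\cdot y}$, $\sigma\in\{\pm1\}^n$. Let $\mathcal H_\pm$ be spanned by those with $\pm\one\cdot\sigma>0$. Denote the orthogonal projections by $\Pi$ and $\Pi_\pm$, and put $K=-i\one\cdot\nabla_y$.

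We call $(n,\ell)$ \emph{admissible} if there is a bounded function $W$ on some $\T^n\times[0,S]$, $\pi$-periodic in each $y_j$ and with $\|W\|_{L^1L^\infty}\le\ell$, for which
\begin{equation}\label{model}
\psi'=-iK^2\psi+i\Pi(W\psi),\qquad\psi(s)\in\mathcal H,
\end{equation}
has a non-zero solution with $\psi(0)\in\mathcal H_+$ and $\psi(S)\in\mathcal H_-$.

\begin{lemma}\label{L5}
The pair $(1,(\pi/2)^{3/2})$ is admissible. For every $\ell>\pi/2$, the pair $(n,\ell)$ is admissible for some odd $n$.
\end{lemma}

\begin{proof}
For $n=1$ let $\psi_\theta=e^{iy}\cos\theta+e^{-iy}\sin\theta$. Then $\psi_\theta$ and $\partial_\theta\psi_\theta$ form an orthonormal basis of $\mathcal H$. Take $iW=\overline{\psi_\theta}\,\partial_\theta\psi_\theta/|\psi_\theta\,\partial_\theta\psi_\theta|$, where $\theta=\theta(s)$ solves $\theta(0)=0$ and
$$
\theta'=\int_\T|\psi_\theta\,\partial_\theta\psi_\theta|=\int_\T(1-\sin^22\theta\cos^22y)^{1/2}\ge1-\Big(1-\frac2\pi\Big)\sin^22\theta .
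$$
The inequality follows from concavity in $\sin^22\theta$. Then \eqref{model} has a solution $z(s)\psi_{\theta(s)}$ with a non-zero scalar $z(s)$. The angle reaches $\pi/2$ in time at most
$$
\int_0^{\pi/2}\frac{d\theta}{1-(1-2/\pi)\sin^22\theta}=\Big(\frac\pi2\Big)^{3/2}.
$$
For the second assertion fix a small $\delta>0$.
\medskip

\underline{Step 1}: For large $n$ the model contains an approximate copy of the circle.

We shall use only potentials symmetric in $y_1,\dots,y_n$. So we restrict $\mathcal H$ and $\mathcal H_\pm$ to their symmetric parts. An orthonormal basis is given by the normalized sums $e_k$ of the $e^{i\sigma\cdot y}$ with $\one\cdot\sigma=k$, where $k$ is odd and $|k|\le n$. Write
$$
Z=\frac2n\sum_je^{2iy_j}=|Z|e^{2i\alpha(y)} .
$$
Counting terms gives
$$
\Pi(Ze_k)=\frac{\sqrt{(n-k)(n+k+2)}}n\,e_{k+2},\qquad\|(1-\Pi)(Ze_k)\|^2=\frac{2(n+k)}{n^2}.
$$
For fixed $k$ and $n\to\infty$ we get $\|Ze_k-e_{k+2}\|\to0$, and likewise $\|\overline Ze_{k+2}-e_k\|\to0$. As $|Z|\le2$, it follows that $\|(|Z|^2-1)e_k\|\to0$. Hence $\|e^{2i\alpha}e_k-e_{k+2}\|\to0$.

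Let $\iota$ be the linear map $e^{ika}\mapsto e_k$. If $w(a)$ and $p(a)$ are trigonometric polynomials with even and odd frequencies respectively, we have shown that
\begin{equation}\label{circle}
\|w(\alpha)\,\iota p-\iota(wp)\|\to0\qquad(n\to\infty).
\end{equation}

\underline{Step 2}: Approximate reflection.

For $0<r<1$ the function $p_r=e^{ia}(1-re^{4ia})^{-1/2}$ has positive odd frequencies, and
$$
p_r^2=\frac{(1-r)\cos2a+i(1+r)\sin2a}{|1-re^{4ia}|^2}.
$$
So $\int_\T|\Re p_r^2|\le1$, while $\|p_r\|\to\infty$ as $r\to1$. With $w_0=\frac\pi2\operatorname{sgn}\sin2a$ we have
$$
\|e^{iw_0}p_r+\overline{p_r}\|^2=2\int_\T\big(|p_r^2|-|\Im p_r^2|\big)\le2 .
$$
Now take Fej\'er means and normalize. We get a real trigonometric polynomial $w$ with even frequencies and $|w|\le\pi/2$, and a unit trigonometric polynomial $p$ with positive odd frequencies. They can be chosen so that the positive frequency part of $e^{iw}p$ has norm less than $\delta$.

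Consider the unitary operator $U_0=\exp(i\Pi w(\alpha)\Pi)$. For a suitable $K_0$ and all large $n$,
\begin{equation}\label{U0}
\|\Pi_+U_0\,\iota p\|<\delta,\qquad\|1_{\{|K|>K_0\}}\Pi_\pm U_0\Pi_\mp\|<\delta .
\end{equation}
Indeed, the Taylor series of $U_0$ converges uniformly in $n$. The first bound then follows from \eqref{circle}. The second holds because $e^{2im\alpha}$ shifts the eigenvalues of $K$ by $2m$.

Once $n$ is fixed, \eqref{U0} remains true for $\exp(-is_0K^2+i\Pi w(\alpha)\Pi)$ with $s_0>0$ small. From now on $U_0$ denotes this operator. It is the propagator of \eqref{model} on $[0,s_0]$ for the potential $w(\alpha)/s_0$, whose norm is at most $\pi/2$.
\medskip

\underline{Step 3}: Opposite waves can be coupled.

Let $q_\pm$ be unit trigonometric polynomials with odd frequencies in $\pm[1,K_0]$. On $\T^2$ put $\widetilde q_\pm(a,s)=e^{is\partial_a^2}q_\pm$ and $A_\pm=|\widetilde q_\pm|^2$. A pair $k\ne k'$ is determined by $(k-k',k^2-k'^2)$. Hence $\int A_\pm^2\le2$ and $\int A_+A_-=1$, which gives $\int|A_+-A_-|\le\sqrt2$. Thus
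$$
\int_{\T^2}|\widetilde q_-\widetilde q_+|\ge\int_{\T^2}\min(A_+,A_-)\ge1-2^{-1/2}>\frac14 .
$$
So there is a trigonometric polynomial $g(a,s)$, $\pi$-periodic in $a$, with $|g|\le1$ and $\Re\int ig\,\widetilde q_-\overline{\widetilde q_+}<-1/4$. By compactness, finitely many $g$ serve all pairs $q_\pm$. By \eqref{circle} we can now fix $n$ so large that \eqref{U0} holds and, for each pair, one of these $g$ satisfies
\begin{equation}\label{couple}
\Re\frac1{2\pi}\int_0^{2\pi}\big\langle ig(\alpha,s)\,e^{-isK^2}\iota q_-,\,e^{-isK^2}\iota q_+\big\rangle\,ds<-\frac15 .
\end{equation}

\underline{Step 4}: Exact reflection.

Let $U(W)$ be the propagator of \eqref{model} on $[0,2\pi]$ for the potential $W/2\pi$. Note that $U(0)$ is the identity. Minimize
$$
\|\Pi_+U(W)U_0P\|+\tfrac1{10}\|W\|_\infty
$$
over unit vectors $P\in\mathcal H_+$ and bounded, symmetric, $\pi$-periodic $W$. A minimizer exists, because $U(W)$ is weak-$*$ continuous on bounded sets by the Arzel\`a--Ascoli theorem. By \eqref{U0} the minimum is less than $\delta$. So $\|W\|_\infty<10\delta$, and the propagators for $W/2\pi$ between any two times differ from the free ones by $O(\delta)$. The implied constants in this step are absolute.

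Suppose that $\Pi_+U(W)U_0P=\nu z$ with $\|z\|=1$ and $0<\nu<\delta$. By minimality $P$ is a singular vector, so $\Pi_+U_0^*U(W)^*z=\nu P$. Hence $\Pi_+U_0P$ and $\Pi_+U_0^*z$ are $O(\delta)$, and
$$
U_0P=\Pi_-U_0P+O(\delta),\qquad z=\Pi_+U_0\Pi_-U_0^*z+O(\delta).
$$
By \eqref{U0}, $U_0P=\iota q_-+O(\delta)$ and $z=\iota q_++O(\delta)$ for a pair as in Step 3.

Vary $W$ in the direction $g(\alpha,s)$. By Duhamel's formula and \eqref{couple}, the first term of the functional has derivative at most $-1/5+O(\delta)$. The second term grows at rate at most $1/10$. For small $\delta$ this contradicts minimality. Thus $\Pi_+U(W)U_0P=0$, and $(n,\pi/2+10\delta)$ is admissible.
\end{proof}

\subsection{From the model to the equation}
Parts (ii) and (iii) of Theorem \ref{T2} follow from Lemma \ref{L5}, a rotation, and the next result.

\begin{lemma}\label{L6}
Let $(n,\ell)$ be admissible and $\varepsilon>0$. There are a bounded scalar $V$ with $\|V\|_{L^1L^\infty}<\ell+\varepsilon$, and a non-zero solution of \eqref{eq} which vanishes on $H=\{\one\cdot x>0\}$ at $t=0$ and $t=1$.
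\end{lemma}

\begin{proof}
We reflect a sequence of wave packets with growing frequencies. The errors are absorbed into the potential at places where a single packet dominates.
\medskip

\underline{Step 1}: Geometry.

Write $\psi(S)=\sum Q_\sigma e^{i\sigma\cdot y}$, normalized by $\max|Q_\sigma|=1$. Let $Q_*$ be the least non-zero $|Q_\sigma|$, and fix $\sigma^0$ with $Q_{\sigma^0}\ne0$. Put
\begin{gather*}
\varrho=\frac1{4n},\qquad r=\frac{\varrho}{10\sqrt n},\qquad M=\frac8{rQ_*},\qquad N_l=M^l,\\
X_0=-2\varrho\sigma^0,\qquad c_\sigma(t)=X_0+(2t-1)\sigma,\qquad
I=\Big\{t:\Big|t-\frac12-\varrho\Big|<\frac r{8\sqrt n}\Big\}.
\end{gather*}
Let $B_\sigma(t)$ be the closed ball with center $c_\sigma(t)$ and radius $2r$. Since $\one\cdot X_0\le1/2$,
\begin{equation}\label{ends}
B_\sigma(0)\cap\overline H=\emptyset\ \text{ if }\one\cdot\sigma>0,\qquad B_\sigma(1)\cap\overline H=\emptyset\ \text{ if }\one\cdot\sigma<0 .
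\end{equation}
For $t\in I$ we have $|c_\sigma(t)-2\varrho(\sigma-\sigma^0)|<r/4$. So at these times the balls are disjoint and lie in $\{|X|<2\}$. Those with $\sigma\neq\sigma^0$ lie in $\{|X|>r\}$, and $|c_{\sigma^0}(t)|<r/4$. Define
$$
\Sigma(t)=\{0\}\cup\bigcup_{l\in\Z}\ \bigcup_{\one\cdot\sigma<0}\{x:|x/N_l-c_\sigma(t)|=r\}.
$$
These sets are invariant under $x\mapsto Mx$, and together they form a closed subset of $\R^n\times I$.
\medskip

\underline{Step 2}: Control from outside $\Sigma$.

Let $\mathcal Q^s$ have the norm $\sum_{|\gamma|+|\gamma'|\le s}\|x^\gamma\partial^{\gamma'}f\|$, and put $\mathcal Q=\mathcal Q^{2n}$. The operators $e^{it\Delta}$, $|t|\le1$, are uniformly bounded on $\mathcal Q^s$. By Sobolev embedding, $|f(x)|\le C\langle x\rangle^{-n}\|f\|_{\mathcal Q}$.

We claim that there are $\eta_0\in(0,1)$ and $R,C$ with the following property. For each $g\in\mathcal Q$ there is $F$ with $\sup_t\|F(t)\|_{\mathcal Q}\le C\|g\|_{\mathcal Q}$, such that
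\begin{equation}\label{control}
\mathcal KF:=\int_0^1e^{i(1-t)\Delta}F(t)\,dt=g\quad\text{on }H,
\end{equation}
and $F(x,t)=0$ unless
\begin{equation}\label{where}
t\in I,\quad\text{and either}\quad|x|\le R\quad\text{or}\quad\operatorname{dist}(x,\Sigma(t))\ge\eta_0|x| .
\end{equation}

For $z=(x,\xi)\ne0$ let $x_z(t)=x+2(t-1)\xi$, and suppose that $x\in\overline H$. The equation $|x_z(t)/N_l-c_\sigma(t)|^2=r^2$ is polynomial in $t$. If $\one\cdot\sigma<0$, it fails at $t=1$ by \eqref{ends}. So $x_z(t)\notin\Sigma(t)$ for all but countably many $t\in I$.

Take a partition of unity on the compact manifold $(\R^{2n}\setminus0)/M^{\Z}$, and modify it near the origin. We obtain $\eta_0$, open intervals $I_j\subset I$ and smooth functions $a_0,\dots,a_m$ such that
$$
|\partial^\gamma a_j(z)|\le C_\gamma\langle z\rangle^{-|\gamma|},\qquad\sum_ja_j(x,\xi)=1\quad\text{for }x\in\overline H .
$$
Here $a_0$ has compact support. For $j\ge1$, $z\in\operatorname{supp}a_j$ and $t\in I_j$ we have
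$$
\operatorname{dist}(x_z(t),\Sigma(t))\ge2\eta_0|z|\ge\eta_0|x_z(t)| .
$$

For symbols with these bounds, the Kohn--Nirenberg operator $a(x,D_x)$ is bounded on $\mathcal Q^s$. It differs from the Weyl operator by one which is bounded from $\mathcal Q^s$ to $\mathcal Q^{s+1}$. Both norms are controlled by finitely many $C_\gamma$, see \cite[Chapter IV]{Sh}. Choose $\varphi_j\in C_0^\infty(I_j)$ with integral $1$, and set
$$
\mathcal F_0g(t)=\sum_j\varphi_j(t)\,a_{j,t}(x,D_x)\,e^{i(t-1)\Delta}g,\qquad a_{j,t}(x,\xi)=a_j(x-2(t-1)\xi,\xi).
$$
Weyl quantization is exactly covariant under the free flow. Hence $\mathcal K\mathcal F_0=\sum a_j(x,D_x)+\mathcal R$, with $\mathcal R:\mathcal Q^{2n}\to\mathcal Q^{2n+1}$ bounded.

Let $\chi\in C_0^\infty(|x|<1)$ equal $1$ near $0$, and put
$$
\mathcal Fg=\mathcal F_0g-\varphi_0(t)\chi(x/R)e^{i(t-1)\Delta}\mathcal Rg .
$$
Then $\mathcal K\mathcal F=\sum a_j(x,D_x)+\mathcal R'$, where $\mathcal R'$ has norm $O(1/R)$ on $\mathcal Q$. Since $\sum a_j(x,D_x)f=f$ on $H$, the function $F=\mathcal F(1+\mathcal R')^{-1}g$ satisfies the claim for $R$ large.
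\medskip

\underline{Step 3}: One packet.

Let $\eta=\eta_0r/4$. Fix $A\in C_0^\infty(|X|<r)$ with $0\le A\le1$ and $A=1$ for $|X|\le r-\eta$. Let $\delta>0$ be small. By cutting off and mollifying, replace $W$ by a smooth function supported in $0<s<S$, still of norm at most $\ell$. We keep $\psi(0)$, and arrange that $\psi(S)$ changes by less than $\delta$.

For small $\tau<\eta/(4\sqrt n)$ put $\beta=S/\tau$ and $W_\tau(y,t)=\beta W(y,\beta(t-1/2))$. This potential acts during $J=[1/2,1/2+\tau]$, which precedes $I$. We look for
$$
u=e^{-inN^2t}U(X,y,t),\qquad X=\frac xN,\qquad y=Nx+\frac\beta{2N}(\one\cdot x)\one,
$$
where $U$ has $y$-frequencies in $(2\Z+1)^n$. A calculation gives
$$
(L-iW_\tau)u=e^{-inN^2t}\big[\mathcal T-iN^2(\Delta_y+n)-iN^{-2}\widetilde\Delta\big]U,
$$
where
$$
\mathcal T=\partial_t-2i\nabla_X\cdot\nabla_y+i\beta K^2-iW_\tau,\qquad
\widetilde\Delta=\sum_j\big(\partial_{X_j}+\tfrac{i\beta}2K\big)^2 .
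$$
On these frequencies $\Delta_y+n$ has kernel $\mathcal H$, and it is invertible on the orthogonal complement.

Take $U=\sum_{j=0}^{2n}N^{-2j}U_j$, where $U_{-1}=0$, $U_0=\Pi U_0$, and
$$
i(\Delta_y+n)U_{j+1}=\mathcal TU_j-i\widetilde\Delta U_{j-1}\qquad(j\ge0).
$$
The $\Pi$-component of this equation determines $\Pi U_j$ from $(1-\Pi)U_j$ and $U_{j-1}$. It is a linear system of $2^n$ transport equations with velocities $2\sigma$, coupled only during $J$. We solve it with $U_0=A(X-X_0)\psi(0)$ and $\Pi U_j=0$, $j\ge1$, at $t=1/2$. The other component then determines $(1-\Pi)U_{j+1}$, locally in $(X,t)$.

By induction the $U_j$ are smooth and compactly supported in $X$, and $(1-\Pi)U_j=0$ for $t\notin J$. So the error in the equation is $O(N^{-4n})$, with all its derivatives in $(X,y)$. For $t\in J$ the support of $U$ lies in $\{|X-X_0|\le r+2\sqrt n\,\tau\}$. For $t\notin J$ we have $U=\sum_\sigma U^\sigma(X,t)e^{i\sigma\cdot y}$, with
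\begin{equation}\label{suppU}
\operatorname{supp}U^\sigma(\cdot,t)\subset\{|X-c_\sigma(t)|\le r+\eta\}.
\end{equation}
Before $J$, only modes with $\one\cdot\sigma>0$ occur.

On $J$, the difference $U_0-A(X-X_0)\psi(\beta(t-1/2))$ solves the transport system with zero data and a source bounded independently of $\tau$. Integrate along characteristics, noting that $i\beta K^2$ only changes phases. Gronwall's inequality shows that the difference is $O(\tau)$. So we can fix $\tau$ such that, for all large $N$,
\begin{equation}\label{amp}
\big|\,|U^\sigma(X,t)|-|Q_\sigma|A(X-c_\sigma(t))\,\big|\le3\delta\qquad(t\ge1/2+\tau).
\end{equation}

Finally, let $\zeta(t)$ decrease smoothly from $1$ to $0$ within $I$. After $J$, multiply the modes with $\one\cdot\sigma>0$ by $\zeta$. For these modes $Q_\sigma=0$. Denote the resulting function, with $N=N_l$, by $u_l$.
\medskip

\underline{Step 4}: The sum of the packets.

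Let $\chi_0\in C_0^\infty(|X-X_0|<3r)$ satisfy $0\le\chi_0\le1$ and $\chi_0=1$ for $|X-X_0|\le2r$. For $l_0$ large put
$$
u^a=\sum_{l\ge l_0}N_l^{-n}u_l,\qquad V^a=\sum_{l\ge l_0}\chi_0(x/N_l)\,W_\tau(y_l,t),
$$
where $y_l$ is the variable $y$ for $N=N_l$. The first series converges in $C([0,1]:L^2)$. By \eqref{ends} and \eqref{suppU}, $u^a$ vanishes on $H$ at $t=0,1$.

The terms of $V^a$ are supported in the disjoint annuli $rN_l<|x|<2N_l$. So $\|V^a\|_{L^1L^\infty}\le\ell$ and $|\partial_x^\gamma V^a|\le C_{\gamma,\delta}\langle x\rangle^{|\gamma|}$. In particular $V^a$ is a bounded multiplier on $\mathcal Q$, uniformly in $l_0$. Below, no constant depends on $l_0$, and only those marked with $\delta$ depend on $\delta$, the smoothed $W$, or $\tau$.

Put $\omega(x)=(|x|+N_{l_0})^{-n}$. We have $(L-iV^a)u^a=F_1+E$, where $F_1$ collects the terms containing $\zeta'$. By Step 3,
$$
|F_1|\le C\delta\,\omega,\qquad
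\sup_t\|E(t)\|_{\mathcal Q}\le C_\delta\sum_{l\ge l_0}N_l^{-n-4n+2n+n/2}\le C_\delta N_{l_0}^{-2n}.
$$
Let $\mathcal G$ be the set of $(x,t)\in\R^n\times I$ outside all the shells
$$
\big|\,|x/N_l-c_\sigma(t)|-r\,\big|\le\eta,\qquad l\ge l_0,\quad\one\cdot\sigma<0 .
$$
Such a shell lies in $N_lB_\sigma(t)$ and in $\{rN_l/2<|x|<2N_l\}$. These annuli are disjoint. The function $F_1$ is supported in the balls $N_lB_\sigma(t)$ with $\one\cdot\sigma>0$, so it vanishes outside $\mathcal G$. Also, by the choice of $\eta$, every point satisfying \eqref{where} belongs to $\mathcal G$ once $rN_{l_0}/2>R$.

We claim that, for small $\delta$,
\begin{equation}\label{lower}
|u^a|\ge c_1\omega\quad\text{on }\mathcal G,\qquad\text{with }c_1>0 .
\end{equation}
Given $(x,t)\in\mathcal G$, let $l\ge l_0$ be the least index with $|x|\le rN_l/2$. By Step 1, \eqref{suppU} and \eqref{amp}, $|u_j|$ is within $3\delta$ of $|Q_{\sigma^0}|$ for $j\ge l$, and $u_j=0$ for $j\le l-2$. If $l>l_0$, the definition of $\mathcal G$ shows that either $|u_{l-1}|\ge Q_*-3\delta$ or $|u_{l-1}|\le3\delta$.

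In the first case the term $l-1$ dominates the sum. In the second case, and when $l=l_0$, the term $l$ does. In all cases
$$
N_l^n|u^a|\ge Q_*-3\delta-2(1+3\delta)M^{-n}-3\delta M^n\ge Q_*/2 .
$$
Since $N_l\le(2M/r)(|x|+N_{l_0})$, this proves \eqref{lower}.
\medskip

\underline{Step 5}: Conclusion.

Solve $(L-iV^a)v_1=-E$ in $\mathcal Q$, with $v_1(0)=0$. Let $F_2$ be given by Step 2 for $g=-v_1(1)$, and solve $Lv_2=F_2$ with $v_2(0)=0$. Then $V^av_2=0$, since $J$ precedes $I$. The functions $v_1,v_2,F_2$ have norms at most $C_\delta N_{l_0}^{-2n}$ in $\mathcal Q$, so
$$
|v_1|+|v_2|+|F_2|\le C_\delta N_{l_0}^{-n}\,\omega .
$$
By \eqref{control}, $u=u^a+v_1+v_2$ vanishes on $H$ at $t=0$ and $t=1$. It satisfies $(L-iV^a)u=F_1+F_2$, and the right side vanishes outside $\mathcal G$. For $l_0$ large, $|u|\ge c_1\omega/2$ on $\mathcal G$. Hence $u$ is a non-zero solution of \eqref{eq} with
$$
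V=V^a+1_{\mathcal G}\,\frac{F_1+F_2}{iu},\qquad\|V-V^a\|_\infty\le C\delta+C_\delta N_{l_0}^{-n}.
$$
Choosing first $\delta$ small and then $l_0$ large makes the last quantity less than $\varepsilon$.
\end{proof}

\end{document}
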